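\documentclass[12pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\ttr}{\mathbb{T}r}
\newcommand{\Cent}{\mathcal{D}\mathrm{im}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inv}{^{-1}}
\newcommand{\mC}{\mathcal C}
\newcommand{\mV}{\mathcal V}
\newcommand{\mW}{\mathcal W}
\newcommand{\To}{\Rightarrow}
\newcommand{\hbt}{\mathbin{\widehat\boxtimes}}
\renewcommand{\theta}{\vartheta}

\title{Inner products of 2-representations\\ and central elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ganter's theorem on the center of a category of
equivariant objects, and of her formula for the inner product of
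2-representations. The $G$-invariants in that theorem are the central
elements of a bimodule, and once this is said, the theorem follows from
the interchange law. The proof covers all categorical traces and their
products, in any linear 2-category and in any characteristic. We also
show that the categorical trace is multiplicative with no finiteness
condition on $\Hom$-spaces.
\end{abstract}

\tableofcontents

\section{Introduction and statement of results}

Characters of group actions on categories were first studied by Bartlett
\cite{Ba} and by Ganter and Kapranov \cite{GK}. Their theory starts from
the {\em categorical trace}
$$
  \ttr(F)=2\Hom(\id_V,F)
$$
of a 1-endomorphism $F$ of an object $V$ in a 2-category. The trace of the
identity is the {\em center} $\Cent(V)$. If a finite group $G$ acts on $V$
through 1-morphisms $\varrho_g$, then it acts by conjugation on the
{\em twisted group algebra}
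$$
  R_\varrho=\bigoplus_{g\in G}\ttr(\varrho_g).
$$
For commuting $g$ and $h$, the value $\chi_\varrho(g,h)$ of the
{\em 2-character} is the trace of $h$ on the summand $\ttr(\varrho_g)$,
assumed finite dimensional.

The main theorem of \cite{G} describes the center of the object $V^G$ of
equivariant objects by an isomorphism of algebras
\begin{equation}\label{eq:center}
  \Cent(V^G)\cong R_\varrho^G,
\end{equation}
and gives a compatible description of $\ttr(F)$ for every 1-endomorphism
$F$ of $V^G$ \cite[Thm.~5.17]{G}. Together with the multiplicativity of
$\ttr$ \cite[Thm.~2.5]{G}, it computes the inner product
$\langle\varrho,\pi\rangle_G=\Cent((V\boxtimes W)^G)$ of two
2-representations:
\begin{equation}\label{eq:inner}
  \dim_k\langle\varrho,\pi\rangle_G
  =\frac1{|G|}\sum_{gh=hg}\chi_\varrho(g,h)\,\chi_\pi(g,h).
\end{equation}

We reprove these results. Our model is the computation of the center of
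the category of modules over a ring \cite[Ch.~II]{Bass}: a natural
endomorphism of the identity is multiplication by its value at $1$, and
multiplication by an element is a module map exactly when the element is
central. For the ring we take $A=\bigoplus_g\varrho_g$. Being central in
$A$ means commuting with each summand $\varrho_g$, and this is the same as
being $G$-invariant. The group can therefore be removed from the problem
before the proof begins.

Section \ref{sec:mult} treats multiplicativity (Theorem \ref{thm:mult}),
and Section \ref{sec:2reps} applies it to 2-characters. In Section
\ref{sec:equiv} we translate from $G$ to $A$ (Lemmas \ref{lem:modules} and
\ref{lem:central}), prove the main theorem (Theorem \ref{thm:main}) and
deduce \eqref{eq:inner}. Section \ref{sec:appl} works out one application.
The calculation of traces in terms of fixed point loci in
\cite[Sec.~3]{G} is a separate matter, which we do not revisit.

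Ganter's proof puts a trivialized $G$-action on $V^G$ and works with
$G\times G$-equivariant 1-morphisms. It constructs an adjunction in that
setting, passes to mates, and relies on the compatibility of this passage
with the $G$-actions \cite[5.2--5.17]{G}. Perry \cite[Thm.~4.4]{P} proves
an analogue of \eqref{eq:center} for the full Hochschild cohomology of an
enhanced category, with $|G|$ invertible, by comparing invariants with
coinvariants and using $G\times G$-equivariant functors. The proof below
needs no action on $V^G$, no $G\times G$-equivariance and no theory of
mates. Bijectivity and multiplicativity come from five short
computations with the interchange law.

Several ingredients are not new. The maps $i_F$ and $\theta$ below are
Ganter's, and so is the idea of treating one variable at a time in Theorem
\ref{thm:mult}. The criterion of Lemma \ref{lem:central} occurs as an
identity of string diagrams in the proof of \cite[Lem.~5.13]{G}, where it
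serves to show that invariants commute with $R_\varrho$. That equivariant
objects are modules over a monad is well known \cite{BN},
\cite[Prop.~3.1]{CCZ}, \cite{E}, and the universal property we use is
that of Street's Eilenberg--Moore objects \cite{S}. Lack and Street
\cite{LS} describe the 2-morphisms between lifted 1-morphisms of such
objects by a condition that, for the identity, is centrality. Our
contribution is to see that Ganter's theorem, for arbitrary $F$, is a
statement of this kind, and to prove it directly. None of the results
named in this paragraph is assumed.

\subsection{Notation for 2-morphisms}

Let $k$ be an algebraically closed field of any characteristic, and let
$G$ be a finite group. Linear categories are small, additive and
$k$-linear. In a linear 2-category $\mC$, the 1-morphisms $W\to V$ form a
linear category $\mC(W,V)$, and composition is bilinear. By the coherence
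theorem for bicategories we may take $\mC$ to be strict.

Horizontal composition is written as juxtaposition and binds more tightly
than vertical composition $\circ$. For horizontally composable
$\beta\colon P\To P'$ and $\gamma\colon Q\To Q'$, the interchange law
reads
$$
  \beta Q'\circ P\gamma\;=\;\beta\gamma\;=\;P'\gamma\circ\beta Q .
$$
To {\em exchange} $\beta$ and $\gamma$ is to apply this law, possibly with
further 1-morphisms composed on either side.

\section{Multiplicativity of the categorical trace}
\label{sec:mult}

The tensor product $\mV\boxtimes\mW$ of linear categories \cite{GK2} has,
by construction, two properties.
\begin{enumerate}
\item[(a)] The map
  $\Hom(X,X')\otimes\Hom(Y,Y')\to\Hom(X\boxtimes Y,X'\boxtimes Y')$
  is bijective.
\item[(b)] Restriction along $\boxtimes$ is an equivalence from linear
  functors on $\mV\boxtimes\mW$ to bilinear functors on $\mV\times\mW$.
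\end{enumerate}
Suppose that $\mV$ and $\mW$ are abelian, with objects of finite length
and finite dimensional $\Hom$-spaces. Then Deligne's product
$\mV\hbt\mW$ exists and satisfies (a) \cite[Prop.~5.13]{D}. By definition,
it satisfies (b) for functors that are right exact in each variable.

Let $g$ and $h$ be linear endofunctors of $\mV$ and $\mW$. By (a) and (b),
an element of $\ttr(g\boxtimes h)$ is a family
\begin{equation}\label{eq:family}
  \omega_{X,Y}\in\Hom(X,gX)\otimes\Hom(Y,hY),
\end{equation}
natural in $X$ and in $Y$. The canonical map
$$
  \mu\colon\ttr(g)\otimes\ttr(h)\longrightarrow\ttr(g\boxtimes h)
$$
sends $\xi\otimes\zeta$ to the family $\xi_X\otimes\zeta_Y$.

\begin{Thm}\label{thm:mult}
(1) If one of $\ttr(g)$ and $\ttr(h)$ is finite dimensional, then $\mu$ is
an isomorphism.

(2) In Deligne's setting, with $g$ and $h$ right exact, there is an
isomorphism $\ttr(g\boxtimes h)\cong\ttr(g\hbt h)$, natural in $g$ and $h$.
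\end{Thm}

\begin{proof}
In (2), both sides are the space of natural families \eqref{eq:family}.

For (1), suppose by symmetry that $\ttr(g)$ has a basis
$\xi_1,\dots,\xi_n$. Choose $X_0$ so that the kernel of
$\xi\mapsto\xi_{X_0}$ has the least possible dimension. This kernel is
zero, since otherwise some $X_0\oplus X$ would have a smaller one. Hence
there are linear forms $\lambda_i$ on $\Hom(X_0,gX_0)$ such that
$\lambda_i(\xi_{X_0})$ is the $i$th coordinate of $\xi$, for all
$\xi\in\ttr(g)$.

Applying a linear form to one factor of a natural family $\omega$ leaves
it natural in the other variable. So
$\zeta_i=(\lambda_i\otimes1)\,\omega_{X_0,-}$ lies in $\ttr(h)$. Likewise,
for any linear form $\nu$ on $\Hom(Y,hY)$, the family
$(1\otimes\nu)\,\omega_{-,Y}$ lies in $\ttr(g)$. Its $i$th coordinate is
$(\lambda_i\otimes\nu)\,\omega_{X_0,Y}=\nu(\zeta_{i,Y})$. As $Y$ and $\nu$
are arbitrary, $\omega=\mu(\sum_i\xi_i\otimes\zeta_i)$. Conversely,
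applying $\lambda_i\otimes1$ to an equation
$\omega=\mu(\sum_j\xi_j\otimes\zeta'_j)$ at $X_0$ gives
$\zeta_i=\zeta'_i$.
\end{proof}

\section{Tensor products of 2-representations}
\label{sec:2reps}

A {\em 2-representation} $\varrho$ of $G$ on an object $V$ of $\mC$ is a
family of 1-morphisms $\varrho_g\colon V\to V$ with isomorphisms
$\phi_{g,h}\colon\varrho_g\varrho_h\To\varrho_{gh}$ and
$\phi_1\colon\varrho_1\To\id_V$ such that
$$
  \phi_{gh,s}\circ\phi_{g,h}\varrho_s=\phi_{g,hs}\circ\varrho_g\phi_{h,s},
  \qquad \phi_{1,g}=\phi_1\varrho_g,\qquad \phi_{g,1}=\varrho_g\phi_1 .
$$
Each $\varrho_s$ is an equivalence. With
$\eta_s=(\phi_1\circ\phi_{s,s\inv})\inv\colon
\id_V\To\varrho_s\varrho_{s\inv}$, conjugation by $s$ is the map
$\psi_s\colon\ttr(\varrho_g)\to\ttr(\varrho_{sgs\inv})$ given by
\begin{equation}\label{eq:psi}
  \psi_s(\xi)=\phi_{sg,s\inv}\circ
  (\phi_{s,g}\circ\varrho_s\xi)\varrho_{s\inv}\circ\eta_s .
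\end{equation}
These maps satisfy $\psi_1=\id$ and $\psi_s\psi_t=\psi_{st}$
\cite[Prop.~4.10]{GK}. They are the conjugation action used to define
$\chi_\varrho$.

Let $\pi$ be a second 2-representation of $G$, on $W$, and let $\boxtimes$
be one of the products of Section \ref{sec:mult}, or the product of a
monoidal linear 2-category. The diagonal 2-representation
$\varrho\boxtimes\pi$ on $V\boxtimes W$ is obtained by applying
$\boxtimes$ to the data of $\varrho$ and $\pi$, and
$\mu(\xi\otimes\zeta)=\xi\boxtimes\zeta$. Since $\boxtimes$ respects both
compositions, it respects formula \eqref{eq:psi}. Thus
\begin{equation}\label{eq:mu-psi}
  \psi_s\circ\mu=\mu\circ(\psi_s\otimes\psi_s).
\end{equation}

\section{Categories of equivariant objects}
\label{sec:equiv}

\subsection{Background and definitions}

Fix a 2-representation $\varrho$ on an object $V$ of a linear 2-category
$\mC$. An {\em equivariant object} of $\mC(W,V)$ is a 1-morphism $X$ with
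isomorphisms $a_g\colon\varrho_gX\To X$ such that
\begin{equation}\label{eq:equivariant}
  a_g\circ\varrho_ga_h=a_{gh}\circ\phi_{g,h}X,\qquad a_1=\phi_1X .
\end{equation}
These are the inverses of the structure maps used in \cite{G}. With the
2-morphisms that commute with all $a_g$, the equivariant objects form a
category $\mC(W,V)^G$.

\begin{Def}\label{def:VG}
We say that $V^G$ {\em exists} if there are an object $V^G$ and an
equivariant object $U$ of $\mC(V^G,V)$ such that
$$
  \mC(W,V^G)\longrightarrow\mC(W,V)^G,\qquad X\longmapsto UX,
$$
is an equivalence for every $W$.
\end{Def}

For a linear category $\mV$, the usual category $\mV^G$ and its forgetful
functor have this property. From now on we assume that $V^G$ exists.

\begin{Rem}
The hypothesis of \cite[Def.~5.6]{G}, which allows $G$ to act on $W$,
implies ours. For the trivial action on $W$, it says that the functor
above induces an equivalence between the categories of objects with
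$G$-action in $\mC(W,V^G)$ and in $\mC(W,V)^G$. Restricting to trivial
actions shows that the functor is fully faithful. Lifting a trivial action
and then forgetting it shows that the functor is essentially surjective.
\end{Rem}

\subsection{The twisted group algebra}

Let $A=\bigoplus_g\varrho_g$, with inclusions
$\iota_g\colon\varrho_g\To A$. Define $m\colon AA\To A$ and
$\iota\colon\id_V\To A$ by
$$
  m\circ\iota_g\iota_h=\iota_{gh}\circ\phi_{g,h},\qquad
  \iota=\iota_1\circ\phi_1\inv .
$$
The axioms for $\varrho$ say that $m$ is associative with unit $\iota$.
The algebra $R_\varrho$ is $\ttr(A)$ with the product $m\circ\xi\xi'$. A
{\em left $A$-module} is a 1-morphism $X\colon W\to V$ with
$a\colon AX\To X$ such that $a\circ Aa=a\circ mX$ and
$a\circ\iota X=\id_X$.

\begin{Lem}\label{lem:modules}
The formula $a_g=a\circ\iota_gX$ identifies the category of left
$A$-modules in $\mC(W,V)$ with $\mC(W,V)^G$.
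\end{Lem}

\begin{proof}
Written out on summands, the module axioms are \eqref{eq:equivariant}, and
a module map is a map commuting with all $a_g$. It remains to see that
\eqref{eq:equivariant} forces the $a_g$ to be invertible. It makes
$a_g\circ\varrho_ga_{g\inv}$ invertible. So $a_g$ has a right inverse and,
as $\varrho_g$ is an equivalence, $a_{g\inv}$ has a left inverse. This
holds for all $g$.
\end{proof}

Write $u\colon AU\To U$ for the action on $U$. Definition \ref{def:VG} now
says that every left $A$-module is isomorphic to some $(UX,uX)$, and that
every module map $UX\To UY$ is $U\zeta$ for a unique $\zeta\colon X\To Y$.
Apply this to the module $(A,m)$, and then to the module map $u$. After
replacing the direct sum $A$ by an isomorphic copy, we get
$A'\colon V\to V^G$ and $\alpha\colon A'U\To\id_{V^G}$ with
$$
  UA'=A,\qquad uA'=m,\qquad U\alpha=u .
$$
The map $\alpha A'\colon A'A\To A'$ is a right action of $A$, because $U$
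turns the two axioms into axioms for $m$. So for any 1-endomorphism $F$ of
$V^G$, the 1-morphism $M=UFA'$ is an $A$-bimodule, with actions
$$
  l=uFA'\colon AM\To M,\qquad r=UF\alpha A'\colon MA\To M .
$$
For $\xi\in\ttr(UFA')$ and $\xi'\in\ttr(UF'A')$, set
$$
  \xi\cdot\xi'=UF\alpha F'A'\circ\xi\xi'\ \in\ \ttr(UFF'A').
$$
When $F$ and $F'$ are both the identity, this is the product of
$R_\varrho$. When one of them is, it gives the $R_\varrho$-bimodule
structure on the other trace.

\subsection{Invariants as central elements}

Let $l_s=l\circ\iota_sM$ and $r_s=r\circ M\iota_s$. They are invertible, by
Lemma \ref{lem:modules} and its mirror image. An element $s\in G$ acts on
$\ttr(M)$ by conjugation:\footnote{This is the action of
\cite[Sec.~5.3]{G}, which is defined through the composite
$\varrho_sM\To M\varrho_s$ of the twist maps of $U$, $F$ and $A'$. If $t_s$
denotes the trivialization, used there, of the action of $s$ on $V^G$,
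these three maps are $Ut_s\inv\circ u_s$, $Ft_s\inv\circ t_sF$ and
$(\alpha A'\circ A'\iota_s)\inv\circ t_sA'$. The $t_s$ cancel in the
composite, leaving $r_s\inv\circ l_s$.}
$$
  s(\xi)=r_{s\inv}\circ(l_s\circ\varrho_s\xi)\varrho_{s\inv}\circ\eta_s .
$$
For $M=A$ this is \eqref{eq:psi} on each summand.

\begin{Lem}\label{lem:central}
An element $\xi\in\ttr(M)$ is $G$-invariant if and only if it is
{\em central}, meaning that $l\circ A\xi=r\circ\xi A$.
\end{Lem}

\begin{proof}
For $\beta\colon\varrho_s\To M$, put
$c(\beta)=r_{s\inv}\circ\beta\varrho_{s\inv}\circ\eta_s$. The map $c$ is
injective, since $r_{s\inv}$ and $\eta_s$ are invertible and
$\varrho_{s\inv}$ is an equivalence. By definition,
$c(l_s\circ\varrho_s\xi)=s(\xi)$. The right module axioms give
$r_{s\inv}\circ r_s\varrho_{s\inv}=M\eta_s\inv$, so exchanging $\xi$ and
$\eta_s$ gives $c(r_s\circ\xi\varrho_s)=\xi$. Hence $s(\xi)=\xi$ if and
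only if $l_s\circ\varrho_s\xi=r_s\circ\xi\varrho_s$. The two sides of this
equation are the restrictions of $l\circ A\xi$ and $r\circ\xi A$ to the
summand $\varrho_s$.
\end{proof}

\subsection{Traces in $V^G$}

\begin{Thm}[{Ganter \cite[Thm.~5.17]{G}}]\label{thm:main}
Let $\varrho$ be a 2-representation of $G$ on an object $V$ of a linear
2-category, and suppose that $V^G$ exists. For every 1-endomorphism $F$ of
$V^G$ there is a linear isomorphism
$$
  i_F\colon\ttr(F)\longrightarrow\ttr(UFA')^G,\qquad
  \zeta\longmapsto U\zeta A'\circ\iota,
$$
and $i_{FF'}(\zeta\zeta')=i_F(\zeta)\cdot i_{F'}(\zeta')$. In particular,
$i_{\id}$ is an isomorphism of $k$-algebras
$\Cent(V^G)\cong R_\varrho^G$, and each $i_F$ is an isomorphism of
bimodules over these algebras.
\end{Thm}

\begin{proof}
For $\xi\in\ttr(M)$, define ``multiplication by $\xi$'' as
$$
  \theta(\xi)=UF\alpha\circ\xi U\colon U\To UF .
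$$
Then $\theta(\xi)A'=r\circ\xi A$. By Lemma \ref{lem:central}, $\xi$ is
invariant if and only if
\begin{equation}\label{eq:central}
  \theta(\xi)A'=l\circ A\xi .
\end{equation}

First let $\xi=U\zeta A'\circ\iota$ with $\zeta\in\ttr(F)$. Exchanging
$\zeta$ with $\alpha$, respectively with $u$, we find
\begin{align}
  \theta(\xi)&=UF\alpha\circ U\zeta A'U\circ\iota U
    =U\zeta\circ u\circ\iota U=U\zeta,\label{eq:theta}\\
  l\circ A\xi&=uFA'\circ AU\zeta A'\circ A\iota
    =U\zeta A'\circ m\circ A\iota=U\zeta A'.\notag
\end{align}
So $\xi$ satisfies \eqref{eq:central}, and $\xi$ determines $U\zeta$ and
hence $\zeta$. Thus $i_F$ is well defined and injective.

Next let $\xi$ satisfy \eqref{eq:central}, and write
$\theta=\theta(\xi)$. Exchange $\theta$ and $\alpha$, apply
\eqref{eq:central}, and exchange $uF$ and $\alpha$:
$$
  \theta\circ u=UF\alpha\circ\theta A'U
  =UF\alpha\circ uFA'U\circ A\xi U=uF\circ A\theta .
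$$
So $\theta$ is a module map, and $\theta=U\zeta$ for some
$\zeta\in\ttr(F)$. Applying \eqref{eq:central} again and exchanging
$\iota$ and $\xi$ gives
$$
  i_F(\zeta)=\theta A'\circ\iota=l\circ A\xi\circ\iota
  =l\circ\iota M\circ\xi=\xi .
$$
Thus $i_F$ is surjective.

Finally, let $\xi=i_F(\zeta)$ and $\xi'=i_{F'}(\zeta')$. Since
$\xi\xi'=\xi UF'A'\circ\xi'$, equation \eqref{eq:theta} gives
$$
  \xi\cdot\xi'=\theta(\xi)F'A'\circ\xi'
  =U\zeta F'A'\circ U\zeta'A'\circ\iota=i_{FF'}(\zeta\zeta').
$$
The map $i_{\id}$ also sends the unit to $\iota$.
\end{proof}

\begin{Cor}\label{cor:dim}
If all $\ttr(\varrho_g)$ are finite dimensional and $|G|$ is invertible in
$k$, then
$$
  \dim_k\Cent(V^G)=\frac1{|G|}\sum_{gh=hg}\chi_\varrho(g,h)
$$
in $k$. In characteristic zero, this is an equality of integers.
\end{Cor}

\begin{proof}
The dimension of $R_\varrho^G$ is the trace of the projection
$|G|\inv\sum_h\psi_h$. Only the summands $\ttr(\varrho_g)$ with
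$hgh\inv=g$ contribute to the trace of $\psi_h$.
\end{proof}

\subsection{Inner products}

\begin{Thm}\label{thm:inner}
Let $\varrho$ and $\pi$ be 2-representations of $G$ on $V$ and $W$.
Suppose that $(V\boxtimes W)^G$ exists and that the maps
$\mu\colon\ttr(\varrho_g)\otimes\ttr(\pi_g)\to
\ttr(\varrho_g\boxtimes\pi_g)$ are bijective. Then
$$
  \langle\varrho,\pi\rangle_G\cong
  \Bigl(\bigoplus_{g\in G}\ttr(\varrho_g)\otimes\ttr(\pi_g)\Bigr)^G .
$$
If all these traces are finite dimensional and $|G|$ is invertible in $k$,
then \eqref{eq:inner} holds in $k$.
\end{Thm}

\begin{proof}
The isomorphism is Theorem \ref{thm:main} for $\varrho\boxtimes\pi$,
combined with \eqref{eq:mu-psi}. Taking traces in \eqref{eq:mu-psi} gives
$\chi_{\varrho\boxtimes\pi}=\chi_\varrho\chi_\pi$, so Corollary
\ref{cor:dim} yields \eqref{eq:inner}.
\end{proof}

For linear categories with finite dimensional traces, both hypotheses hold
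automatically, for either product of Section \ref{sec:mult}, by Theorem
\ref{thm:mult}. In a general monoidal 2-category, the hypothesis on $\mu$
is tacit in \cite[Sec.~5.5]{G} and cannot be omitted. For example, take one
object whose 1-endomorphisms are the finitely generated modules over
$K=\mathbb C\times\mathbb C$, with composition and $\boxtimes$ both given
by $\otimes_K$. For the trivial group, the two sides of \eqref{eq:inner}
are then $2$ and $4$.

\section{An application to projective representations}
\label{sec:appl}

We illustrate the theorem with an example from \cite[Sec.~6.1]{G}. Let
$\mV$ be the category of finite dimensional complex vector spaces, and let
$c$ be a normalized 2-cocycle on $G$ with values in $\mathbb C^\times$.
Put $\varrho_g=\id$, $\phi_1=1$ and $\phi_{g,h}=c(g,h)$. Then $R_\varrho$
has a basis $b_g$ with $b_gb_h=c(g,h)b_{gh}$, and $A=R_\varrho\otimes-$. By
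Lemma \ref{lem:modules}, $\mV^G$ is the category of finite dimensional
$R_\varrho$-modules, that is, of projective representations with
multiplier $c$. It is semisimple, so $\dim\Cent(\mV^G)$ counts its simple
objects up to isomorphism.

By \eqref{eq:psi}, $\psi_h$ is conjugation by $b_h$. If $h$ commutes with
$g$, it multiplies $b_g$ by $c(h,g)/c(g,h)$. So the conjugacy class of $g$
contributes one dimension to $R_\varrho^G$ if $c(g,h)=c(h,g)$ for all $h$
commuting with $g$, and nothing otherwise. Theorem \ref{thm:main} thus
recovers Schur's theorem that the number of such classes is the number of
irreducible projective representations with multiplier $c$.

\end{document}
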